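\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\gF}{\mathfrak F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\lap}{\lessapprox}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\sgn}{sgn}

\title[Stochastic model for wave turbulence: all orders]
{Formal expansions in stochastic model for wave turbulence: kinetic estimates in all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
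We study the formal series in the amplitude for the damped/driven cubic NLS equation with viscosity $\nu$ on a torus of period $L$ and dimension $d\ge2$. We bound the correlations of order $N$ by $(\nu+L^{-2})^{N/2}$, for every $N$ and with no relation between $\nu$ and $L$. If $d=2$, then $L^{-2}$ is replaced by $L^{-2+\kappa}$ with any $\kappa>0$. This solves a problem of Dymov and Kuksin. The exponent is optimal for every even $N$, and each term of the energy spectrum converges to the corresponding term for the wave kinetic equation.
\end{abstract}

\maketitle

\section{Introduction and results}

This paper concerns the Zakharov--L'vov model of wave turbulence \cite{ZL}, that is, the cubic NLS equation on a large torus with a weak viscosity and a weak random force. Dymov and Kuksin \cite{DK1,DK2} expanded its solutions in the amplitude and estimated correlations of the resulting terms. Their estimate has the size required by the kinetic theory only up to order $2d$, and they asked whether this restriction can be removed. We show that it can.

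In this section we state the results and compare them with earlier work. Section~\ref{s:pre} introduces the diagrams and outlines the proof, which occupies Sections~\ref{s:an}--\ref{s:lead}. Section~\ref{s:add} treats optimality and proves the auxiliary lemmas.

\subsection{The setting}
Let $d\ge2$, $L\ge1$, $0<\nu\le1/2$ and $\Z^d_L=L^{-1}\Z^d$. In the slow time $\tau$ and in Fourier variables, the equation studied in \cite{DK2} is
\begin{equation}\label{eq}
\dot v_s-i\nu^{-1}|s|^2v_s+\ga_sv_s
=i\rho L^{-d}\sum_{q,p\in\Z^d_L}\chi(q,p)\,v_{s+q}v_{s+p}\bar v_{s+q+p}+b(s)\dot\beta_s,
\end{equation}
where $s\in\Z^d_L$. The coefficient
$$\chi(q,p)=1-\I_{q=0}-\I_{p=0}$$
corresponds to the nonlinearity $(|u|^2-2\|u\|^2)u$, where $\|u\|^2$ is the space average of $|u|^2$. The function $\ga_s\ge1$ is smooth on $\R^d$, and it and all its derivatives grow at most polynomially. The function $b$ is real and Schwartz. The $\beta_s$ are independent complex Wiener processes with $\EE|\beta_s(1)-\beta_s(0)|^2=2$.

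We take $0\le T\le\infty$, impose the condition $v(-T)=0$ and expand
$$v_s=\sum_{j\ge0}\rho^jv_s^{(j)}.$$
The energy spectrum $\EE|v_s|^2$ then expands as $\sum\rho^Nn_s^N$, where
$$n^N_s(\tau)=\sum_{m+n=N}\EE v_s^{(m)}(\tau)\bar v_s^{(n)}(\tau).$$
By $C^\#$ we denote positive functions that decay faster than any power. They, and all constants below, are independent of $\nu$, $L$, $T$ and the moments of time.

\subsection{The result}
Theorem 1.1 of \cite{DK2} states that, with $N=m+n$,
\begin{equation}\label{old}
\big|\EE v_s^{(m)}(\tau_1)\bar v_s^{(n)}(\tau_2)\big|\le C^\#(s)\big(\nu^{-2}L^{-2}+\nu^{\min(\lceil N/2\rceil,d)}\big),
\end{equation}
where the last term carries an extra logarithm if $(N,d)=(3,2)$. The kinetic scaling is $\rho\sim\nu^{-1/2}$, so the bound one needs is $\nu^{N/2}$. For $N>2d$ it fails for individual diagrams, some of which have size $\nu^d$ \cite[Section 8.1]{DK2}. Our main result says that it holds for their sum.

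\begin{theorem}\label{t:main}
Let $m,n\ge0$ and $N=m+n$. Put $\kappa=0$ if $d\ge3$, and fix any $\kappa>0$ if $d=2$. Then for all $0<\nu\le1/2$, $L\ge1$, $s\in\Z^d_L$ and $\tau_1,\tau_2\ge-T$,
\begin{equation}\label{main}
\big|\EE v_s^{(m)}(\tau_1)\bar v_s^{(n)}(\tau_2)\big|\le C^\#(s)\big(\nu+L^{-2+\kappa}\big)^{N/2}.
\end{equation}
If $N$ is odd and $L\ge\nu^{-1}$, the right-hand side may be replaced by $C^\#(s)\,\nu^{(N+1)/2}(\ln\nu^{-1})^{C}$, where $C=C(N,d)$.
\end{theorem}

By \cite[Proposition 2.1 and Theorem 5.9]{DK2}, as $L\to\infty$ the left-hand side of \eqref{main} converges to the modulus of the sum $\sum c_\gF\widetilde J_s(\gF)$ of the integrals introduced there. So this sum is bounded by $C^\#(s)\nu^{N/2}$ for all $d\ge2$ and all $N$, which solves Problem 8.3 of \cite{DK2}. The term $\nu^{-2}L^{-2}$ of \eqref{old} also disappears: the bound $\nu^{N/2}$ holds as soon as $L\ge\nu^{-1/2}$ if $d\ge3$, and as soon as $L\ge\nu^{-1/2-\kappa}$ if $d=2$.

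\subsection{Kinetic limit}
Consider the wave kinetic equation
\begin{equation}\label{WKE}
\dot\fm=-2\ga_s\fm+2b(s)^2+\varepsilon\mathcal K(\fm),\qquad \fm(-T)=0,
\end{equation}
$$
\mathcal K(f)(s)=2\pi\int_{q\cdot p=0}\frac{f_1f_2f_3+f_1f_2f_0-f_1f_3f_0-f_2f_3f_0}{\sqrt{|q|^2+|p|^2}}\,d\Sigma .
$$
Here $f_0,f_1,f_2,f_3$ are the values of $f$ at $s$, $s_1=s+q$, $s_2=s+p$, $s_3=s+q+p$, and $d\Sigma$ is the Euclidean surface measure. Let $\sum\varepsilon^j\fm_j(\tau,s)$ be the formal solution of \eqref{WKE} given by the Duhamel formula. For odd $N$ put $\fm_{N/2}=0$.

\begin{theorem}\label{t:kin}
For any $N\ge0$ and $\kappa>0$ there is $c>0$ such that
$$\big|\nu^{-N/2}n_s^N(\tau)-\fm_{N/2}(\tau,s)\big|\le C^\#(s)\nu^c\qquad\text{if } L\ge\nu^{-1/2-\kappa}.$$
\end{theorem}

For such $L$ and $\rho=\sqrt{\varepsilon/\nu}$, $\varepsilon\le1$, the two theorems show that the truncation of any order $M$ satisfies
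$$
\Big|\,\EE\Big|\sum_{j\le M}\rho^jv_s^{(j)}\Big|^2-\sum_{j\le M/2}\varepsilon^j\fm_j\Big|\le C^\#(s)\big(\varepsilon^{\lfloor M/2\rfloor+1}+\nu^c\big).
$$
In \cite{DK1,DK2} the kinetic approximation was obtained for $2\le M\le d$ and $L\ge\nu^{-2-\kappa}$, with accuracy $\varepsilon^2$.

\subsection{Discussion of results}
The closest work is that of Deng and Hani \cite{DH1,DH2}. They derive the kinetic equation for exact solutions of the NLS equation with random initial data, without damping and forcing. In \cite{DH2} the dimension is $d\ge3$ and the nonlinearity has size $L^{-a}$, $0<a<1$. We take several ideas from these papers: regular diagrams as the leading ones, counting estimates for two and three vectors, cutting of vertices with small momentum transfer, and cancellations between diagrams that differ near such a vertex (their twists of vines; see also \cite{BT}). Ordering the vertices so that each closes at most two loops is a device used in \cite{LS}. A special case of the cancellation was noticed in \cite[Section 8.1]{DK2}.

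What is new here, besides the stochastic setting, is the dimension $d=2$ and the uniformity in $(\nu,L)$. The latter includes the limit $L\to\infty$ at fixed $\nu$, which is excluded in \cite{DH2}. Our argument needs no classification of large diagrams. It uses Proposition~\ref{p:count} and Lemma~\ref{l:level} instead.

For equation \eqref{eq}, Grande and Hani \cite{GH} justify the kinetic description of exact solutions on subcritical time intervals. Dymov \cite{Dy} bounds the terms of all orders when first $\nu\to0$ at fixed $L$; for $d\ge3$ his bound corresponds to the endpoint $\nu=0$ of \eqref{main}.

The power $\nu^{N/2}$ is optimal for each even $N$, see Section~\ref{s:opt}. The term $L^{-2}$ is needed already for $N=2$, and for $d=2$ it must carry at least a logarithm \cite{DKMV}. We do not know whether that logarithm can replace $L^\kappa$, nor whether the logarithms for odd $N$ can be removed in general. We do not control the growth of constants with $N$, so we make no claim about exact solutions. The case $d=1$ is not considered.

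\medskip\noindent{\bf Notation.} We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\int f\,d_Lq=L^{-d}\sum_{q\in\Z^d_L}f(q)$. This measure and its powers are denoted by $\mes$. We set
$$
\de=\max(\nu^{1/2},L^{-1}),\qquad \zeta=\max\big(\de,(L\de)^{-1}\big),\qquad \eta=\de+(L\de)^{-3}\,\I_{d=2},
$$
so that $\de\le\zeta\le1$ and $\eta\le2\zeta$. The relation $X\lesssim Y$ means $X\le CY$. The relation $X\lap Y$ means that $X\le C_\kappa\de^{-\kappa}Y$ for every $\kappa>0$, and that moreover $X\le C(\ln\nu^{-1})^CY$ if $L\ge\nu^{-1}$. Finally,
$$\de_*^2=\de^2+L^{-2}\ln(2L)\,\I_{d=2},\qquad\text{so that}\quad\de_*^2\lap\de^2.$$

\section{Preliminaries and outline of the proof}\label{s:pre}

\subsection{Diagrams}
We pass to $a_s=v_se^{-i\nu^{-1}\tau|s|^2}$. This multiplies our correlation by a number of modulus one, which equals one if $\tau_1=\tau_2$.

Iterations of the Duhamel formula are described by ternary trees with signed nodes. A branching node of sign $\pm$ has ordered children of signs $(\pm,\pm,\mp)$. A \emph{diagram} consists of a tree with $m$ branching nodes and top sign $+$, a tree with $n$ branching nodes and top sign $-$, and a pairing of all positive leaves with all negative ones. The branching nodes are called \emph{vertices}. We add a \emph{root} $o$, the parent of both tops.

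Each node is joined to its parent by a \emph{link}, directed towards the parent if the node is positive and away from it otherwise. The link above a vertex is a \emph{Duhamel edge}. The two links above paired leaves are glued into a \emph{Wick edge}. In the resulting connected graph every vertex has two incoming and two outgoing half-edges, and $o$ has one of each kind.

A \emph{flow} assigns momenta $k_e\in\Z^d_L$ to the edges, so that at each node the incoming and outgoing momenta have equal sums. If $k_1,k_2$ enter a vertex $x$ and $k_3,k_4$ leave it, we put
$$
q_x=k_1-k_4,\quad p_x=k_2-k_4,\quad \om_x=|k_1|^2+|k_2|^2-|k_3|^2-|k_4|^2=-2q_x\cdot p_x .
$$
Note that $\sum_x\om_x=0$. The \emph{transfers} $q_x,p_x$ are defined up to order and sign. They correspond to the two ways of matching the incoming half-edges with the outgoing ones.

Each vertex $x$ carries a time $t_x$. The root carries $\tau_1$ on the side of the first tree and $\tau_2$ on the other side. An edge with momentum $k$ and end times $t,t'$ contributes the factor
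\begin{align*}
G_k(t,t')&=e^{-\ga_k(t-t')}\,\I_{-T\le t'\le t}&&\text{(Duhamel edge)},\\
B_k(t,t')&=\frac{b(k)^2}{\ga_k}e^{-\ga_k|t-t'|}\big(1-e^{-2\ga_k(T+\min(t,t'))}\big)\I_{t,t'\ge-T}&&\text{(Wick edge)}.
\end{align*}
In the first line $t$ is the time of the parent, and $B_k$ is the covariance of $a_k^{(0)}$. Let the \emph{amplitude} $A(k,t)$ be the product of these factors. The Duhamel and Wick formulas show that $\EE a_s^{(m)}(\tau_1)\bar a_s^{(n)}(\tau_2)$ is the sum over all diagrams of
\begin{equation}\label{J}
\prod_x(i\sgn x)\int_{\R^N}dt\;L^{-dN}\sum_kA(k,t)\prod_x\chi(q_x,p_x)\,e^{i\nu^{-1}t_x\om_x}.
\end{equation}
Here $k$ runs over the flows with momentum $s$ at $o$. They depend on $N$ free vectors.

Call a hyperplane $\{t_x=\mathrm{const}\}$ or $\{t_x-t_{x'}=\mathrm{const}\}$ a \emph{wall}. The amplitude is smooth outside a bounded number of walls, which do not depend on $k$, and there
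\begin{equation}\label{amp}
|\partial_k^\alpha\partial_t^\beta A(k,t)|\le C^\#_{\alpha\beta}(k)\,e^{-c\sum_x|t_x-\tau_1|}
\end{equation}
for all real $k=(k_e)$ at bounded distance from a flow. Indeed, the factors $B_k$ decay rapidly in $k$, and every momentum of a flow, including $s$, is a signed sum of momenta of leaves. All derivatives of each factor are bounded by a polynomial in $k$ times $e^{-|t-t'|/2}$. Finally, the graph is Eulerian, so it stays connected when it is cut at $o$.

In view of \eqref{amp}, in counting arguments we restrict all momenta to a ball of dyadic radius $R\ge2$ and let the constants grow polynomially in $R$. Summation over $R$ then produces a factor $C^\#(s)$.

\subsection{Regular graphs}
A \emph{4-graph} is a connected oriented graph in which each vertex has two incoming and two outgoing half-edges. A circle without vertices is allowed. Points of valency two, such as $o$, are regarded as marks on edges. We will let the momentum jump by a prescribed \emph{shift} $c_e\in\Z^d_L$ along each edge $e$. A \emph{configuration} is a choice of momenta on half-edges which has these jumps and is conserved at the vertices. A \emph{translation} adds one vector to all momenta. It does not change the transfers.

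Suppose two vertices are joined by three edges. To \emph{collapse} this triple edge means to delete it with both vertices and to glue the two loose ends. A 4-graph is \emph{regular} if collapses reduce it to a circle.

Let us reverse such a reduction. Each step inserts into an edge a \emph{pair} of vertices, called \emph{twins}. We declare the initial circle to be a \emph{line}. At each step both halves of the old edge stay in their line, and each of the three new edges starts a new line. By induction we get the following.

\smallskip
(R1) A line is a cyclic sequence of edges, the head of each being the twin of the tail of the next. Every pair lies on four lines, and each of them has one half-edge at each twin. The incidence graph of lines and pairs is a tree.
\smallskip

So deleting a pair splits the graph into four \emph{branches}. Two vertices are twins if and only if four edge-disjoint unoriented paths join them; hence pairs and lines do not depend on the reduction. Conversely, (R1) implies regularity. Indeed, a pair farthest from a given line in the incidence tree carries a triple edge, and its collapse preserves (R1). This gives two more properties.

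\smallskip
(R2) Two vertices joined by four branches form a regular graph if and only if each branch becomes a regular graph after gluing its ends.

\smallskip
(R3) Fix a base point in a regular graph. Its momentum and the transfers $(q_w,p_w)$ of one vertex $w$ from each pair are free coordinates on the set of configurations, if this set is not empty. To vary $(q_w,p_w)$ means to translate the three branches at $\{w,w'\}$ that do not contain the base point.
\smallskip

The momenta at the ends of a branch differ by the sum of its shifts. So, up to signs, the twin $w'$ has transfers $q_w+\xi$ and $p_w+\xi'$, where $\xi,\xi'$ depend only on the shifts, and
\begin{equation}\label{twin}
\om_{w'}=2(q_w+\xi)\cdot(p_w+\xi'),\qquad |\xi|,|\xi'|\le\textstyle\sum_e|c_e|.
\end{equation}

\subsection{Outline of the proof}
We write
$$
\chi(q,p)=\I_{0<|q|\le\de}+\I_{0<|p|\le\de}+h(q,p),\qquad h(q,p)=1-\I_{|q|\le\de}-\I_{|p|\le\de}.
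$$
Note that $|h|\le1$, and that $h\ne0$ only if $|q|,|p|$ are both $>\de$ or both $\le\de$. A \emph{labelled diagram} $\gF$ is a diagram with one of the three terms chosen at each vertex. The vertex is \emph{hard} if $h$ is chosen, and \emph{soft} otherwise. Let $J(\gF)$ be the corresponding part of \eqref{J}. We call $\gF$ \emph{leading} if all its vertices are hard and its graph is regular; then $N$ is even.

\begin{theorem}\label{t:diag}
(i) The sum of $J(\gF)$ over all non-leading labelled diagrams has modulus $\lap C^\#(s)\de^N\eta$.

(ii) If $\gF$ is leading, then $|J(\gF)|\le C^\#(s)\de_*^N$.
\end{theorem}

This implies Theorem~\ref{t:main}. For $d\ge3$ it is immediate. For $d=2$ and $N\ge1$ we use in addition that $\de^{N-\kappa/2}(L\de)^{-3}\le\de^{N-1}L^{-1+\kappa/2}$. If $N$ is odd and $L\ge\nu^{-1}$, there are no leading diagrams, $\de^2=\nu$ and $\eta\le2\de$.

Assertion (i) is proved in three steps, using the lemmas of Section~\ref{s:an}.

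{\it Step 1} (Section~\ref{s:count}). In a 4-graph with hard vertices, the resonance conditions give a factor $\de$ per vertex. A non-regular graph gives an extra factor $\eta$.

{\it Step 2} (Section~\ref{s:canc}). We cut the diagram at all soft vertices. Only one kind of piece is too large, namely that describing the response of $|u|^2$ to a slowly varying potential. A potential that is constant in space only changes the phase of $u$. Accordingly, the sum over the places where the potential acts nearly vanishes.

{\it Step 3} (Section~\ref{s:main}). We sum over the small transfers, one scale at a time.

Assertion (ii) and Theorem~\ref{t:kin} are proved in Section~\ref{s:lead}.

\section{Lattice sums and oscillating integrals}\label{s:an}

The lemmas of this section are proved in Section~\ref{s:add}. For $0\ne q\in\Z^d_L$ let $q^*$ be the primitive integer vector in the direction of $q$. Put
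$$\theta(q)=\min\Big(1,\ \frac{\de^2}{|q|}+\frac1{L|q^*|}\Big),\qquad\theta(0)=1.$$

\begin{lemma}\label{l:count}
Let $q,p,k\in\Z^d_L$ be restricted to the ball of radius $R$. Then, uniformly in $\alpha\in\R$ and with constants polynomial in $R$,
\begin{gather}
\mes\{p:|q\cdot p-\alpha|\le\de^2\}\lesssim\theta(q),\label{slab}\\
\mes\{p:\big||2p-k|^2-\alpha\big|\le\de^2\}\lap\de^2,\label{shell}\\
\int\theta\,d_Lq\lesssim\de_*^2,\qquad
\int_{|q|\le3\de}\theta\,d_Lq\lesssim\de^3+L^{-2},\qquad
\int_{|q|>\de}\theta^2\,d_Lq\lap\de^3\eta.\label{mom}
\end{gather}
\end{lemma}

The next lemma performs the summation over the transfers of a pair of twins, cf.\ \eqref{twin}. For a Schwartz function $F$ and $|\xi|,|\xi'|\le2\de$ let
$$
S(F)=\iint F(q,p)\,H(q,p)\,e^{2i\nu^{-1}(\s'(q+\xi)\cdot(p+\xi')-\s q\cdot p)}\,d_Lq\,d_Lp,
$$
where $H=h(q,p)h(q+\xi,p+\xi')$. Let $S_0(F)$ be the same sum with $H$ replaced by $1$.

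\begin{lemma}\label{l:pair}
There are a fixed Schwartz norm $\|\cdot\|$ and functions $E_0,E_1\ge0$, independent of $F$, such that
$$|S_0(F)|\le\|F\|E_0(\s'-\s),\qquad |S(F)-S_0(F)|\le\|F\|E_1(\s,\s').$$
Here $E_0(\s)\le C\langle\s/\nu\rangle^{-2}+E_2(\s)$ with $E_2\ge0$, and for each $c>0$
\begin{gather*}
\int e^{-c|\s|}E_0\,d\s\lesssim\de_*^2,\qquad \int e^{-c|\s|}E_2\,d\s\lesssim L^{-2}\ln^2(2L),\\
\sup_{\s'}\int e^{-c|\s|}E_1\,d\s\lesssim\de^3+L^{-2}.
\end{gather*}
If $\xi=\xi'=0$, then $E_1$ depends only on $\s'-\s$.
\end{lemma}

The lemma also applies to derivatives of $F$ with respect to parameters, so it can be used for several pairs in succession. If $\s\s'\le0$ and $\s'-\s$ is given, then $\s$ ranges over an interval of length $|\s'-\s|$. Therefore
\begin{equation}\label{window}
\iint_{\s\s'\le0}e^{-c(|\s|+|\s'|)}(E_0+E_1)\,d\s\,d\s'\lesssim\nu^2\ln\nu^{-1}+\de^3+L^{-2}\ln^2(2L)\lap\de^2\zeta .
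\end{equation}
In the last step we used that $L^{-1}\ln^2(2L)\lesssim\de\ln^2(2/\de)$.

The third lemma reduces integration in time to counting.

\begin{lemma}\label{l:time}
Let $k$ run over a finite set. Let $\om(k)\in\R^M$ be bounded by a power of $R$. Let each function $\phi_k$ on $\R^M$ be smooth outside a bounded number of walls and satisfy $|\partial^\beta\phi_k(t)|\le C_\beta e^{-c|t-t^0|}$ there. Then, uniformly in $t^0$ and the walls,
$$
\sum_k\Big|\int\phi_k(t)e^{i\nu^{-1}\om(k)\cdot t}dt\Big|\lap\sup_{\alpha\in\R^M}\#\{k:\ |\om_j(k)-\alpha_j|\le\de^2\ \ \forall j\}.
$$
\end{lemma}

\section{Graphs with hard vertices}\label{s:count}

Let $\Gamma$ be a 4-graph with $M$ vertices and given shifts. Modulo translations, its configurations depend on $M$ vectors. Let $\mu(\Gamma)$ be the supremum over $\alpha$ of the measure of those for which
$$h(q_x,p_x)\ne0\quad\text{and}\quad|\om_x-\alpha_x|\le\de^2\qquad\text{for all vertices }x.$$

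\begin{proposition}\label{p:count}
We have $\mu(\Gamma)\lap\de^M$. If $\Gamma$ is not regular and the sum of the shifts over every set of edges has norm $\le\de$, then $\mu(\Gamma)\lap\de^M\eta$.
\end{proposition}

\begin{proof}
Put $\vartheta(q)=\de^2+\theta(q)\I_{|q|>\de}$. If one transfer $q$ of a vertex is fixed, the admissible values of the other have measure $\lesssim\vartheta(q)$. For $|q|>\de$ this is \eqref{slab}, while for $|q|\le\de$ the other transfer lies in the ball of radius $\de$. By the definition of $\theta$ and \eqref{mom},
$$\vartheta\le3\de,\qquad\int\vartheta\,d_Lq\lap\de^2,\qquad\int\vartheta^2\,d_Lq\lap\de^3\eta.$$

{\it The first bound.} Choose a vertex $z$ and an edge $e_0$ at $z$. We factor out translations by freezing the momentum on $e_0$. For a set $S$ of vertices, let $V_S$ be the group of flows supported on the edges $e\ne e_0$ with both ends in $S$. Let $r(S)$ be the cycle rank of this subgraph. For the set of all vertices it equals $M$.

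Remove the vertices one by one, first $z$ and afterwards always a vertex adjacent to a removed one. When $x$ is removed from $S$, call $r(S)-r(S\setminus x)$ its \emph{drop}. Flows in $V_{S\setminus x}$ do not affect the momenta at $x$. So we may first estimate the sum over $V_{S\setminus x}$, and then sum over $V_S/V_{S\setminus x}$ using the conditions at $x$. In the latter sum at least one momentum at $x$ is frozen, so the drop is at most $2$.

If the drop is $2$, then $q_x,p_x$ are coordinates in this sum, and it costs $\lesssim\int\vartheta\,d_Lq\lap\de^2$. If the drop is $1$, then exactly two momenta at $x$ vary. When both are incoming or both are outgoing, the cost is $\lap\de^2$ by \eqref{shell}. Otherwise one transfer $q$ is frozen, the other is the summation variable, and the cost is $\lesssim\vartheta(q)\le3\de$. The drops add up to $M$, so $\mu(\Gamma)\lap\de^M$.

{\it The second bound.} The sum over the momenta on a triple edge costs $\lap\de^2$ and leaves the same problem for the collapsed graph. The shift of the new edge is the sum of the shifts of the edges it replaces. So we may assume that $\Gamma$ has no triple edges and $M\ge1$.

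Suppose that some vertex carries a loop or disconnects $\Gamma$, and take it as $z$. Its drop is $1$, and its frozen transfer is a sum of shifts. So this step costs $\de^2$ instead of $\de$, and we are done.

Otherwise $M\ge3$, and the first vertex $z$ has drop $2$, however it is chosen. We claim that the order can be continued so that some vertex has drop $1$. After the removal of $z$ the rank is $M-2>0$. Among the sets $S\not\ni z$ with $r(S)>0$ that can occur in the process, take a smallest one. Each removable vertex of $S$ has drop $r(S)$, so it suffices to exclude $r(S)=2$. In that case every removable vertex has exactly one edge leaving $S$. Each connected component of $S$ contains a removable vertex, hence has rank $2$, so $S$ is connected. Then $S$ spans $|S|+1$ edges, and $2|S|-2$ edges leave it. Thus $2|S|-2\le|S|$. As there are no loops, $S$ spans a triple edge. This contradiction proves the claim.

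Now split the configurations according to which of the $2M$ transfers has the largest value of $\vartheta$. If it is $q_z$, use the order given by the claim. One step with drop $1$ costs $\lap\vartheta(q_z)$. Together with the final summation at $z$ it gives $\int\vartheta^2d_Lq\lap\de^3\eta$. The other steps give $\de^{M-3}$.
\end{proof}

\section{Soft vertices and cancellations}\label{s:canc}

\subsection{Cutting}
The small transfer of a soft vertex $v$ determines a matching of its half-edges. We accordingly replace $v$ by two points of valency two, its \emph{legs}, both with time $t_v$. The \emph{upper} leg holds the link to the parent and the link to one child of the same sign as $v$. The \emph{lower} leg holds the links to the other two children, whose signs are opposite to each other. The momentum jumps by a vector $y_v$ at the upper leg and by $-y_v$ at the lower one, where $0<|y_v|\le\de$.

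After all soft vertices are cut, the diagram falls into \emph{components}. Each is a 4-graph with hard vertices, whose shifts come from the legs. Let $\cG$ be the graph whose nodes are the components and whose edges are the soft vertices, directed from the lower leg to the upper one. Following the links to parents, we see that
\begin{equation}\label{up}
\text{from every node of $\cG$ a directed path leads to the component of $o$.}
\end{equation}
By conservation of momentum, $y=(y_v)$ is a flow on $\cG$. If $r$ is the cycle rank of $\cG$, then
$$J(\gF)=L^{-dr}\sum_yJ(\gF;y).$$
In $J(\gF;y)$ we sum independently over the configurations of all components, with respect to $\mes$, keeping the momentum $s$ at $o$.

A component is \emph{bad} if it does not contain $o$ and has exactly two legs, one lower and one upper. Let $N_b$ be the number of bad components and $N_h$ the number of hard vertices.

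\subsection{Classes of diagrams}
Let $K$ be a bad component which is a regular graph. Let its lower leg belong to $u$, and let its upper leg belong to $v$ and lie on the line $\ell$. Going up from any link of $K$, we stay in $K$ until we reach $u$. So, if we erase the leg of $v$, we get two trees hanging from $u$, with paired leaves. Denote this object by $K^\circ$.

We can insert $v$ back into any link of $K^\circ$ that lies on $\ell$. There is one such \emph{position} on each Duhamel edge, and there are two on each Wick edge. The vertex $v$ takes the sign of the link. The child that stays in $K$ keeps its number, first or second. The two subtrees at the lower leg of $v$ keep their signs, which determine their numbers. The result is a labelled diagram with the same $m$, $n$ and $\cG$, and the other components do not change.

These moves, made independently in all regular bad components, split the labelled diagrams into \emph{classes}.

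\begin{proposition}\label{p:class}
For every class $\mathcal E$, every $y$ and every spanning tree $\cT$ of $\cG$,
$$\Big|\sum_{\gF\in\mathcal E}J(\gF;y)\Big|\lap C^\#(s)\,\de^{N_h}\zeta^{N_b}\prod_{v\in\cT}\theta(y_v).$$
\end{proposition}

\begin{proof}
{\it Step 1: common variables.} Let $K,u,v,\ell$ be as above. We go once around $\ell$, starting from $u$ if $u$ lies on $\ell$. Otherwise we start from the pair on $\ell$ which is closest to the line of $u$ in the incidence tree. Let $e_1,\dots,e_l$ be the edges of $K^\circ$ that we pass. Between $e_j$ and $e_{j+1}$ lies a pair with its three other branches. This part $P_j$ contains no legs and is attached by these two edges only. Hence the momentum on $\ell$ has one value before $v$, and that value plus $y_v$ after $v$.

When $v$ is moved from $e_{j+1}$ to $e_j$, we add $y_v$ to all momenta in $P_j$. This identifies the sets of configurations for all positions. The identification preserves the transfers of the hard vertices and the momenta at all legs, so it preserves every $\om_x$. Thus the terms $J(\gF;y)$, $\gF\in\mathcal E$, differ only in the amplitudes and in the signs of the moved vertices.

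{\it Step 2: the cancellation.} The amplitude is a product of factors $A_K$ over the components. So the sum over $\mathcal E$ replaces $A_K\sgn v$, for each regular bad $K$, by a sum over the positions $\pi$:
$$\widetilde A_K=\sum_\pi(\sgn\pi)\,A_{K,\pi}(k,y_v,t).$$
Here $k=(k_e)$ are the momenta on the edges of $K^\circ$ when $v$ is at the end of $e_l$. In any position each edge carries $k_e$ or $k_e+y_v$.

Regard $y_v$ as an independent argument and set it to zero. For almost all times, the definitions give
\begin{align*}
G_k(t,t_v)G_k(t_v,t')&=G_k(t,t')\,(\I_{t_v<t}-\I_{t_v<t'}),\\
G_k(t,t_v)B_k(t_v,t')-B_k(t,t_v)G_k(t',t_v)&=B_k(t,t')\,(\I_{t_v<t}-\I_{t_v<t'}).
\end{align*}
By our choice of orientation, the positions on an edge $e$ therefore contribute
$$A_{K^\circ}(k,t)\big(\I_{t_v<t_{\mathrm{head}(e)}}-\I_{t_v<t_{\mathrm{tail}(e)}}\big).$$
We sum this along $\ell$ and use (R1). The two terms with $t_u$, if present, cancel. We obtain
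\begin{equation}\label{tele}
\widetilde A_K=A_K'+\sum_{\{w,w'\}\text{ on }\ell}\pm A_{K^\circ}\,\big(\I_{t_v<t_w}-\I_{t_v<t_{w'}}\big),
\end{equation}
where $A'_K$ is the difference between $\widetilde A_K$ and its value at $y_v=0$.

Choose one term of \eqref{tele} for each regular bad $K$. The resulting product satisfies \eqref{amp}, with an additional factor $\de\le\zeta$ for each chosen $A'_K$. For $A_K'$ this follows from the mean value theorem. In the other terms $t_v$ lies between $t_w$ and $t_{w'}$, so the exponential decay in $t_v$ is kept.

{\it Step 3: the chosen pairs.} Suppose that the term with $\{w,w'\}$ is chosen for $K$. Put $t_w=t_v+\s$ and $t_{w'}=t_v+\s'$; then $\s\s'\le0$. Use in $K$ the coordinates (R3) with base point $u$. A change of $(q_w,p_w)$ affects only the cut-offs at $w,w'$ and the frequencies $\om_w,\om_{w'},\om_v$. Since $\sum\om_x=0$, it preserves $\widetilde\om_v=\om_v+\om_w+\om_{w'}$. It also preserves the momenta at $u$, so the chosen pairs of different components do not interact in the phase. We have
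$$t_v\om_v+t_w\om_w+t_{w'}\om_{w'}=t_v\widetilde\om_v+\s\om_w+\s'\om_{w'}.$$
By \eqref{twin}, the sum over $(q_w,p_w)$ is the one in Lemma~\ref{l:pair}.

We perform it for all chosen pairs, keeping all $\s,\s'$ fixed. The result satisfies \eqref{amp} in the remaining momenta and times, with shifted walls, and with a factor $e^{-c(|\s|+|\s'|)}(E_0+E_1)$ for each chosen pair. By \eqref{window}, the final integration over $\s,\s'$ turns this factor into $\de^2\zeta$.

{\it Step 4: counting.} Apply Lemma~\ref{l:time} to the remaining times. We must bound the measure of the set of remaining momenta for which each remaining frequency $\om_x$, or $\widetilde\om_v$, lies in a given interval of length $2\de^2$.

First we sum over translations of the components not containing $o$, going from the leaves of $\cT$ towards the component of $o$. Translations do not affect the conditions at hard vertices. If a component adjacent to $v\in\cT$ is translated by $p$, then $\om_v$ and $\widetilde\om_v$ change by $\pm2y_v\cdot p$. By \eqref{slab}, these sums give $\prod_{v\in\cT}\theta(y_v)$.

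Then we sum in each component modulo translations. Let $M$ be its number of vertices. A component without a chosen pair gives $\de^M$ by Proposition~\ref{p:count}. If it is bad and not regular, it gives $\de^M\eta\le2\de^M\zeta$, because its only jumps are $y_v$ and $-y_v$. A component with a chosen pair gives $\de^{M-2}$, by (R3), \eqref{slab} and \eqref{mom}. Taking Steps 2 and 3 into account, every component contributes $\de^M$, and every bad one an extra factor $\zeta$.
\end{proof}

\section{Main estimate}\label{s:main}

Here we prove Theorem~\ref{t:diag}(i). A non-leading diagram without soft vertices has a non-regular graph and zero shifts. For it the required bound follows from Lemma~\ref{l:time} and Proposition~\ref{p:count}.

Now take a class with soft vertices. On a bridge of $\cG$ we would have $y_v=0$, which is excluded. So we may assume that $\cG$ has no bridges; then $r\ge1$. We split the sum over $y$ according to the numbers $\la_v\in\{1,\frac12,\frac14,\dots\}$ defined by
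$$\la_v/2<\max(|y_v|/\de,\ \de)\le\la_v.$$
There are $\lap1$ possibilities. Since $|y_v|\ge L^{-1}$, we have $\la_v\ge\zeta$. Moreover,
$$\theta(y_v)\lesssim\de/\la_v,\qquad\mes\{y_v:\ 0<|y_v|\le\de\la_v\}\lesssim\de^2\la_v^2 .$$
Fix numbers $\la_v$ that come from some flow $y$, and let $\cT$ be a spanning tree that maximises $\prod_{v\in\cT}\la_v$. A flow is determined by its values on the $r$ edges outside $\cT$. So by Proposition~\ref{p:class} this part of the sum is $\lap C^\#(s)\de^N\Pi$, where
$$\Pi=\zeta^{N_b}\prod_{v\in\cT}\la_v^{-1}\prod_{v\notin\cT}\de\la_v^2 .$$
As $\de\le\eta$, the next lemma completes the proof.

\begin{lemma}\label{l:level}
$\Pi\le\de$.
\end{lemma}

\begin{proof}
For $\de<\la<1$ call an edge of $\cG$ \emph{low} if $\la_v<\la$. Deleting the low edges splits $\cG$ into connected \emph{clusters}. Let there be $E$ low edges and $P$ clusters, of which $P_0$ contain a cycle. By maximality, $\cT$ contains a spanning tree of each cluster. So it has $P-1$ low edges, and $r'=E-P+1$ low edges lie outside it. Also $r\ge r'+P_0$. We have
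$$\ln\Pi=\int_\de^1f(\la)\,\frac{d\la}\la,\qquad f=(P-1)-2r'-r-N_b\,\I_{\la>\zeta},$$
so it suffices to show that $f\le-1$. If $E=0$, then $f\le-r\le-1$.

Let $E>0$; then $\la>\zeta$. Denote by $d^+_X$ and $d^-_X$ the numbers of low edges that start and end in a cluster $X$. Since $\sum d^+_X=\sum d^-_X=E$,
\begin{equation}\label{charge}
f\le4P-3E-4-P_0-N_b=\sum_X(4-2d_X^+-d_X^-)-4-P_0-N_b .
\end{equation}
There are no bridges, so $d_X^++d_X^-\ge2$. Hence the cluster of $o$ contributes at most $2$ to the sum. Any other cluster has $d^+_X\ge1$ by \eqref{up}. Its contribution is positive only if $d_X^+=d_X^-=1$, and then it equals $1$.

The two low edges at such a cluster carry the same vector $y_v$. Suppose that the cluster has no cycles. By conservation of momentum, any of its edges would carry $0$ or $\pm y_v$. The first is excluded, and in the second case that edge would be low. So the cluster is a single node, which is a bad component. Thus the sum in \eqref{charge} is at most $2+P_0+N_b$, and $f\le-2$.
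\end{proof}

\section{Leading diagrams and kinetic limit}\label{s:lead}

\subsection{Proof of Theorem \ref{t:diag}(ii)}
Let $\gF$ be leading, with pairs $\{w_j,w'_j\}$, $1\le j\le N/2$. We use the coordinates $(q_j,p_j)$ from (R3) with base point $o$, and put $t_{w_j}=t_j$, $t_{w'_j}=t_j+\nu\s_j$. There are no shifts, so
\begin{equation}\label{lead}
J(\gF)=\nu^{N/2}\prod_x(i\sgn x)\int dt\,d\s\int A\,\prod_jh(q_j,p_j)^2e^{2i\s_jq_j\cdot p_j}\,d_Lq_j\,d_Lp_j .
\end{equation}
Apply \eqref{amp}, and Lemma~\ref{l:pair} to each pair. After integration in time, a pair gives at most $C(\de_*^2+\de^3+L^{-2})\lesssim\de_*^2$. \qed

\subsection{Proof of Theorem \ref{t:kin}}
Now $\tau_1=\tau_2=\tau$, $\de^2=\nu$, $\de_*^2\lesssim\nu$ and $\eta\le\nu^{1/2}+\nu^{3\kappa}$. By Theorem~\ref{t:diag}(i), only leading diagrams matter. Fix a small $\kappa'=\kappa'(N)>0$. Each of the following successive operations changes \eqref{lead} by at most $C^\#(s)\nu^{N/2+c}$.

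(1) Replace $h^2$ by $1$ and restrict the integral to $|\s_j|\le\nu^{-\kappa'}$. This uses the bounds for $E_1$ and $E_2$ in Lemma~\ref{l:pair}.

(2) Replace the sums by integrals. The error of the Riemann sums is $O(\nu^{-\kappa'}L^{-1})$, and the domain of $\s$ has volume $O(\nu^{-\kappa'N/2})$.

(3) In $A$ replace $t_{w_j'}$ by $t_j\pm0$, where $\pm$ is the sign of $\s_j$. This changes $A$ by $O(\nu^{1-\kappa'})$, with the weight in \eqref{amp}, unless $(t_j)$ is $2\nu^{1-\kappa'}$-close to one of boundedly many walls.

(4) Drop the restriction on $\s$. The integral over the momenta is now $O(\prod\langle\s_j\rangle^{-d})$, as one sees by integrating first in the $p_j$.

We arrive at $\nu^{N/2}J^\infty(\gF)$, where $J^\infty(\gF)$ is a Schwartz function of $s\in\R^d$, independent of $\nu$ and $L$. Let $f_j(\tau,s)$ be the sum of $J^\infty(\gF)$ over all leading diagrams with $m+n=2j$. Exchanging the trees and reversing all signs conjugates $J^\infty$, so $f_j$ is real. Clearly $f_0=B_s(\tau,\tau)=\fm_0$. It remains to show that the $f_j$ obey the same recursion as the $\fm_j$.

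Split the integral $J^\infty$ according to its latest vertex $w$, and let $t$ be the time of $w$. This vertex is the top of a tree. By the symmetry above we may assume that it is the first tree and take twice the real part. The twin $w'$ has time $t-0$. Its parent is $w$ or $o$, since otherwise the time of a vertex from another pair would have to equal $t$. So one of the four branches at $\{w,w'\}$ has no vertices and contains the parent link of $w'$.

Each of the other three branches consists of two subtrees with paired leaves. By (R2), these are arbitrary leading diagrams, with $j-1$ pairs in total. Their root times equal $t$, after the factor $e^{-\ga_s(\tau-t)}$ is extracted from each of the two edges at $o$. They can be attached to $w'$ in two ways, which differ by exchanging its first two children. Finally, $w'$ is the top of the second tree, or the third, second or first child of $w$. In these four cases $i\cdot i\sgn w'$ equals $1,1,-1,-1$, and we get the four terms of the numerator of $\mathcal K$, in that order.

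For a real Schwartz function $F$,
$$
2\cdot2\operatorname{Re}\int_{-\infty}^0d\s\iint Fe^{2i\s q\cdot p}\,dq\,dp=2\pi\int_{q\cdot p=0}\frac{F\,d\Sigma}{\sqrt{|q|^2+|p|^2}} .
$$
Hence $f_j(\tau,s)$ is the coefficient of $\varepsilon^{j-1}$ in
$$\int_{-T}^\tau e^{-2\ga_s(\tau-t)}\,\mathcal K\Big(\sum_l\varepsilon^lf_l(t,\cdot)\Big)(s)\,dt .$$
This is the recursion that defines $\fm_j$. \qed

\section{Addenda}\label{s:add}

\subsection{Optimality of the estimate in Theorem \ref{t:main}}\label{s:opt}
Let $b>0$ for $|s|<1$ and $b=0$ elsewhere, and let $\tau>-T$. We claim that $\fm_j(\tau,s)$ vanishes for $|s|^2\ge j+1$ and is positive for $j<|s|^2<j+1$. By Theorem~\ref{t:kin}, the power $\nu^{N/2}$ then cannot be improved for any even $N$.

The function $\fm_0$ is positive exactly on the open unit ball. Let $j\ge1$ and $|s|^2>j$. By induction, the terms of $\mathcal K$ that contain the value at $s$ do not contribute to $\fm_j$. The remaining terms are $\fm_{j_1}(s_1)\fm_{j_2}(s_2)\fm_{j_3}(s_3)$ with $j_1+j_2+j_3=j-1$. Where such a term is non-zero,
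$$j<|s|^2+|s_3|^2=|s_1|^2+|s_2|^2<j+1-j_3 .$$
So $j_3=0$, $|s|^2<j+1$, $|s_1|^2>j_1$ and $|s_2|^2>j_2$, and the term is positive. For $j<|s|^2<j+1$ such points exist: take $j_2=0$, $s_3=0$ and $s_1\perp s_2$ with $|s|^2-j<|s_2|^2<1$. This proves the claim.

\subsection{Proof of Lemma \ref{l:count}}
Let $q\ne0$ and $Lq=gq^*$, and assume that $q^*_1$ is the largest coordinate of $q^*$ in modulus. We first note that for each integer $j$
\begin{equation}\label{line}
\#\{z\in\Z^d:\ |z|\le RL,\ q^*\cdot z=j\}\lesssim(RL)^{d-1}/|q^*|\qquad\text{if }|q^*|\le RL .
\end{equation}
Indeed, $z$ is determined by $(z_2,\dots,z_d)$, which satisfies a congruence modulo $q_1^*$. As $q^*$ is primitive, the solutions make up the fraction $1/|q_1^*|$ of any lattice cube of side $|q^*_1|$. In \eqref{slab} the integer $q^*\cdot Lp$ takes at most $1+2\de^2L^2/g$ values. Since $|q|=g|q^*|/L$, we get \eqref{slab}.

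If $L\ge\nu^{-1}$, then $L^{-1}\le\de^2$, and \eqref{shell} follows by comparison with the volume of a shell $\big||2p-k|^2-\alpha\big|\lesssim R\de^2$. If $L<\nu^{-1}$, then $L\le\de^{-2}$. The integer $L^2|2p-k|^2$ takes $\lesssim\de^2L^2$ values. By the divisor bound for sums of two squares, each is taken $\lesssim(RL)^{d-2+\kappa}$ times, for any $\kappa>0$. This gives \eqref{shell}.

To prove \eqref{mom}, note that $q=0$ contributes $L^{-d}$ to the first two sums. The term $\de^2/|q|$ contributes $\lesssim\de^2$, $\de^3$ and $\de^4\ln(2/\de)$ to the three sums, by comparison with integrals. The term $(L|q^*|)^{-1}\le\de$ contributes $\lesssim\de^3$ to the second sum. At most $RL/|z|$ vectors $q$ have $q^*=z$, so
$$\int_{q\ne0}(L|q^*|)^{-j}d_Lq\le RL^{1-d-j}\sum_{0<|z|\le RL}|z|^{-1-j}.$$
For $j=1$ this is $\lesssim L^{-2}$, with a factor $\ln(2L)$ if $d=2$. For $j=2$ it is $\lesssim L^{-3}$ if $d=2$, and $\lesssim L^{-4}\ln(2L)\lap\de^4$ if $d\ge3$. \qed

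\subsection{Proof of Lemma \ref{l:pair}}
Let $W(x)=\langle x\rangle^{-M_0}$ with $M_0=M_0(d)$ large. Its Fourier transform $\widehat W$ is positive, bounded and exponentially decaying. Using the Poisson formula, we define
$$
g(x)=\sum_{l\in\Z^d}W(x+2\pi Ll)=(2\pi)^{-d}\int\widehat W(p)e^{ip\cdot x}d_Lp,\qquad D(t)=\int W(q)g(tq)\,d_Lq .
$$
The same formula gives
\begin{equation}\label{poi}
\Big|\int F(q,p)e^{ix\cdot p}d_Lp\Big|\le\|F\|\,W(q)\,g(x).
\end{equation}
It also shows that $\int W(q)e^{itp\cdot q}d_Lq\ge0$. So the Fourier expansion of $g$ yields
\begin{equation}\label{shift}
\int W(q)g(tq+x)\,d_Lq\le D(t)\qquad\text{for all }x.
\end{equation}
By this expansion, the inequality $\nu\le\de^2$ and \eqref{slab}, uniformly in $x$,
\begin{equation}\label{dual}
\int e^{-c|\s|}g(2\s q/\nu+x)\,d\s\lesssim\int\widehat W(p)\langle q\cdot p/\de^2\rangle^{-2}d_Lp\lesssim\langle q\rangle^{d}\,\theta(q).
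\end{equation}

By \eqref{poi} and \eqref{shift} we can take $E_0(\s)=D(2\s/\nu)$. Its integral is estimated by \eqref{dual} and \eqref{mom}.

The function $H-1$ is a linear combination of products of indicators. Each product restricts $q$, or $p$, or both, to the ball of radius $3\de$. In the last case its contribution is $\lesssim\|F\|\de^{2d}$. If it depends on $q$ only, then by \eqref{poi} the contribution is at most
$$\|F\|\int_{|q|\le3\de}g\big(2\nu^{-1}(\s'(q+\xi)-\s q)\big)\,d_Lq,$$
and symmetrically for $p$. These bounds define $E_1$, and \eqref{dual} and \eqref{mom} give the required estimate.

It remains to find $E_2$. Summing out the last $d-2$ coordinates of $q$ and $l$, at the cost of halving $M_0$, we may assume that $d=2$. The term $l=0$ of $D(t)$ is $\lesssim\langle t\rangle^{-2}+L^{-2}$. So it suffices to show that the sum $D'$ of the other terms satisfies
\begin{equation}\label{tail}
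\int_{|t|\le t_0}D'(t)\,dt\lesssim t_0L^{-2}\ln^2(2L)\qquad\text{for }t_0\ge2 .
\end{equation}
For $t_0\ge L^2$ this follows from the bound for $E_0$ with $\nu=1/t_0$.

Let $t_0<L^2$. By a dyadic decomposition we may replace $W$ by the indicator of the ball of radius $R$, allowing a fixed power of $R$ in \eqref{tail}. For $R\ge L$ the estimate is then trivial. Let $R<L$, $|q|\le R$, $l\ne0$ and $|tq+2\pi Ll|\le R$. Then $L|l|\le t_0|q|$. Hence $|l|\le RL$, and for given $q,l$ the variable $t$ lies in an interval of length $2R/|q|\le2Rt_0/(L|l|)$. Moreover, $|\det(Lq,l)|\le R^2$. By \eqref{line}, for given $l$ this leaves $\lesssim R^3L/|l^*|$ vectors $q$, where $l^*$ is the primitive vector in the direction of $l$. So the integral is
$$\lesssim R^4t_0L^{-2}\sum_{0<|l|\le RL}\frac1{|l|\,|l^*|}\lesssim R^4t_0L^{-2}\ln^2(2RL).$$
This proves \eqref{tail}. \qed

\subsection{Proof of Lemma \ref{l:time}}
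We claim that there is a finite set of matrices $U\in GL(M,\Z)$ such that
$$\Big|\int\phi_k(t)e^{i\xi\cdot t}dt\Big|\lesssim\sum_U\prod_{j=1}^M\langle(U\xi)_j\rangle^{-1}.$$
We argue by induction on $M$. We may assume that $|\xi_1|=\max|\xi_j|\ge1$. Integrate by parts $M$ times in $t_1$. The bulk term is $O(|\xi_1|^{-M})$, as required. Each boundary term is $O(|\xi_1|^{-1})$ times an integral of the same type over a wall. Its frequencies are $\xi_2,\dots,\xi_M$, with $\xi_j$ replaced by $\xi_j+\xi_1$ if the wall is $\{t_1-t_j=\mathrm{const}\}$. The claim follows from the induction hypothesis.

Now take $\xi=\om(k)/\nu$ and use $\nu\le\de^2$. Group the points $k$ according to the integer vector $l$ nearest to $\om(k)/\de^2$. The size of each group is bounded by the supremum in the lemma. The sum of $\prod_j\langle(Ul)_j\rangle^{-1}$ over the relevant $l$ is $\lesssim\ln^M(R/\de)$. \qed

\end{document}
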